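# A short proof of the extinction criterion for generalized Fleming–Viot processes with immigration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foucart gave an integral test for the extinction of the initial types in a generalized Fleming–Viot process with immigration. We prove both directions by following one increasing Markov chain, the lowest level occupied by the descendants of an initial individual. The only estimate needed on its jumps is the mean waiting time for successes in coin tossing. We obtain necessity under a hypothesis weaker than Foucart's. We also prove the other theorems of his paper, on coming down from infinity, the martingale problem and the generator, without using any of its lemmas.

## 1. The model and the results

We work in the setting of [F2] and use the numbering of its arXiv version.

List the blocks $\pi_0,\pi_1,\dots$ of a partition $\pi$ of $\mathbb Z_+=\{0,1,\dots\}$ in the order of their least elements, completing the list with empty sets if necessary. Let $K(i,j)$ be the partition whose only non-singleton block is $\{i,j\}$.

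Let $\Delta$ be the set of nonnegative sequences $s=(s_0,s_1,\dots)$ with $s_1\ge s_2\ge\cdots$ and $\bar s:=1-\sum_{i\ge0}s_i\ge0$. Let $\Delta_f$ consist of those $s$ with $s_0+\dots+s_r=1$ for some finite $r$.

The *paintbox* $P_s$ is the law of the following partition. Put $0$ in box $0$. Put each $k\ge1$, independently, in box $i\ge0$ with probability $s_i$, or in the *dust* with probability $\bar s$. Each nonempty box is a block, and each integer in the dust is a singleton.

Fix $c_0,c_1\ge0$ and a measure $\nu$ on $\Delta\setminus\{0\}$ with $\int(s_0+\sum_{i\ge1}s_i^2)\,\nu(ds)<\infty$. Set
$$\mu=c_0\sum_{j\ge1}\delta_{K(0,j)}+c_1\sum_{1\le i<j}\delta_{K(i,j)}+\int P_s\,\nu(ds).$$
We exclude the trivial case $\mu=0$, in which nothing moves.

Take a Poisson measure of intensity $dt\otimes\mu(d\pi)$. Let $\Pi(0)$ be the partition into singletons, and at each atom $(t,\pi)$ set
$$\Pi_i(t)=\bigcup_{j\in\Pi_i(t-)}\pi_j .\tag{1}$$
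Atoms that join two elements of $\{0,\dots,p\}$ arrive at a finite rate, and $\min\pi_j\ge j$. So (1) defines the restrictions of $\Pi(t)$ to the sets $\{0,\dots,p\}$ consistently. This is the process $\hat\Pi$ of [F2]. The block $\Pi_i(t)$ is the set of *levels* occupied at time $t$ by the descendants of individual $i$. Individual $0$ is the immigrant.

Let $U_0=0$. Let the types $U_1,U_2,\dots$ be i.i.d. with law $\rho$ on $[0,1]$, independent of the Poisson measure. The type of level $k$ at time $t$ is $X_k(t)=U_i$, where $k\in\Pi_i(t)$. Writing $|\cdot|$ for asymptotic frequency, the *generalized Fleming–Viot process with immigration* is
$$Z_t=\sum_{i\ge0}|\Pi_i(t)|\,\delta_{U_i}+\Big(1-\sum_{i\ge0}|\Pi_i(t)|\Big)\rho .$$
It is the distribution of types in the population: for each $t$,
$$\text{given }Z_t,\text{ the types }X_1(t),X_2(t),\dots\text{ are i.i.d. with law }Z_t.\tag{2}$$
Lemma 7 proves (2) and the existence of the frequencies.

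We say that $Z$ is *absorbed* if $Z_t=\delta_0$ for all large $t$. Define
$$\theta=c_0+\int s_0\,\nu(ds),\qquad 
\zeta(q)=\frac{c_1q^2}{2}+\int\sum_{i\ge1}(e^{-qs_i}-1+qs_i)\,\nu(ds).$$
With the convention $1/0=\infty$, consider the following conditions.

- **(i)** $\theta>0$, that is, $c_0+\nu(s_0>0)>0$.
- **(ii)** $\int_1^\infty dq/\zeta(q)<\infty$.
- **(R)** $\int(\sum_{i\ge0}s_i)^2\,\nu(ds)<\infty$.
- **(S)** $\nu(\bar s<\varepsilon)<\infty$ for some $\varepsilon\in(0,1)$.

By Markov's inequality, (R) implies (S) with $\varepsilon=1/2$.

**Theorem 1 (extinction).** *Assume, as in [F2], that $\nu(\Delta_f)=0$.*

*(a) If (i) and (ii) hold, then $Z$ is absorbed almost surely.*

*(b) If (i) fails, then $Z$ is absorbed with probability at most $\rho(\{0\})$.*

*(c) If (i) and (S) hold, (ii) fails, and $\rho\ne\delta_0$, then $Z$ is absorbed with probability zero.*

Thus (i) and (ii) are sufficient for almost sure absorption. Apart from the trivial starting point $\rho=\delta_0$, they are necessary under (S), and hence under (R). This contains [F2, Theorem 7], which is our main target.

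The next two statements cover the remaining Theorems 10, 5 and 6 of [F2]. Put
$$\Phi(n)=\theta n+c_1\binom n2+\int\sum_{i\ge1}\big(ns_i-1+(1-s_i)^n\big)\,\nu(ds).$$
Note that $\Phi(1)=\theta$, and that $\Phi(2)>0$ because $\mu\neq0$.

**Theorem 2 (coming down from infinity).** *If $\sum_{n\ge2}1/\Phi(n)<\infty$, the standard distinguished coalescent with coagulation measure $\mu$ almost surely has finitely many blocks at all positive times. If the series diverges, $\nu(\Delta_f)=0$ and (S) holds, it almost surely has infinitely many blocks at all times.*

For $f\in C([0,1]^p)$ let $G_f(\rho)=\int f\,d\rho^{\otimes p}$. For $x\in[0,1]^p$ put $x_0=0$, and let $x^{i,j}$ be $x$ with its $j$th coordinate replaced by $x_i$.

**Theorem 3 (characterization).** *The process $Z$ is Feller. The functions $G_f$ form a core for its generator $\mathcal L$, and*
$$\begin{aligned}\mathcal LG_f(\rho)={}&\int\Big(c_0\sum_{j=1}^p[f(x^{0,j})-f(x)]+c_1\sum_{1\le i<j\le p}[f(x^{i,j})-f(x)]\Big)\rho^{\otimes p}(dx)\\&+\int\Big(\mathbb E\,G_f\Big(\bar s\rho+\sum_{i\ge0}s_i\delta_{U_i}\Big)-G_f(\rho)\Big)\nu(ds).\end{aligned}$$
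*The càdlàg version of $Z$ is, in law, the only process started at $\rho$ for which all the processes $G_f(Z_t)-\int_0^t\mathcal LG_f(Z_u)\,du$ are martingales.*

These martingales are taken in the filtration of $Z$. The statement in [F2] names the filtration of the Poisson measure, but $Z$ also depends on the $U_i$ and is not adapted to it.

## 2. Earlier proofs and what is new

Without immigration, the series criterion is due to Schweinsberg. He proved it for $\Lambda$-coalescents in [S1], using the Kochen–Stone lemma. He extended it to simultaneous collisions in [S2, Propositions 32 and 33], where condition (S) appears. Necessity fails without some such condition [S2, Example 34]. Herriger and Möhle [HM] later improved the sufficient condition.

Sufficiency has a short, well-known proof by a test function for the number of blocks; see [B, Proposition 4.9] and [F2, Lemma 11]. The difficulty lies in necessity. Besides Schweinsberg's arguments, I know three approaches:

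- Martingale estimates comparing the number of blocks with the solution of a differential equation. This is done in [BBL1], and in [L] for simultaneous collisions under (R).
- A coupling with continuous-state branching processes, for $\Lambda$-coalescents [BBL2].
- Foucart's argument [F1, F2], which allows immigration. It uses a zero–one law, a large deviation bound, an analysis of the first time the number of blocks is halved, the concavity of a Laplace exponent, and an exponential supermartingale [F2, Lemmas 8, 9 and 12–15].

These approaches study the number of blocks, which jumps *down*. The natural test function $\sum_{k<n}1/\Phi(k)$ is concave. A large downward jump therefore changes it by more than the linear approximation predicts, and this error has to be controlled.

We apply the same function to a chain that jumps *up*. Concavity then gives the required inequality directly.

The chain is known. Up to a shift by one, it is the *fixation line* in the lookdown construction of Donnelly and Kurtz [DK]. It goes back to Pfaffelhuber and Wakolbinger [PW]. Hénard [H] and Gaiser and Möhle [GM] computed its rates and related its explosion to coming down from infinity, referring to earlier work for the criterion itself. Bah and Pardoux [BP] used it to study fixation under selection. For $\Lambda$-coalescents, its mean jump can be read off the negative binomial rates in [BP, H].

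To my knowledge, what is new is the direct derivation of both halves of the criterion from this chain, through Lemma 4 and Proposition 6. This removes all five ingredients of Foucart's argument listed above. The proof of Theorem 1 uses no coalescent and no formula for individual transition rates.

Section 4 uses standard methods, and is included so that nothing rests on the lemmas of [F2].

## 3. Proof of the extinction criterion

### One reproduction event

Call $k\ge1$ *new* for $\pi$ if it is the least element of its block. Put
$$\ell_n(\pi)=\min\pi_n,\qquad D_n(\pi)=\#\{1\le k\le n:\ k\text{ is not new}\},$$
with $\min\emptyset=\infty$. Thus $\ell_n$ is the $n$th new integer.

**Lemma 4.** *We always have $\ell_n-n\ge D_n$, with equality for the partitions $K(i,j)$. If $\bar s>0$, then*
$$E_s[\ell_n-n]\le E_s[D_n]/\bar s .$$

*Proof.* There are $n-D_n$ new integers among $1,\dots,n$. So $\ell_n-n$ is the number of further integers one must inspect to find $D_n$ more new ones. This is at least $D_n$. For $K(i,j)$, both quantities equal $\mathbf 1_{\{j\le n\}}$.

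Under $P_s$, every integer in the dust is new. The integers after $n$ fall in the dust with probability $\bar s$, independently of each other and of $D_n$. Given $D_n$, the mean waiting time for $D_n$ such successes is $D_n/\bar s$. ∎

**Lemma 5.** *We have $\int D_n\,d\mu=\Phi(n)$, so $\Phi$ is nondecreasing. If $\theta>0$, then (ii) is equivalent to $\sum_{n\ge1}1/\Phi(n)<\infty$.*

*Proof.* This is a standard computation; compare [L]. The partitions $K(i,j)$ contribute $c_0n+c_1\binom n2$ to the integral. Under $P_s$, let $Y_i$ be the number of integers $1,\dots,n$ in box $i$, which is binomial with parameters $(n,s_i)$. Then $D_n=Y_0+\sum_{i\ge1}(Y_i-1)^+$. Taking expectations gives the first claim.

For $x\in[0,1]$ we have $0\le e^{-nx}-(1-x)^n\le n(e^{-x}-1+x)$. Hence
$$0\le\zeta(n)+\theta n-\Phi(n)\le n\zeta(1).\tag{3}$$
If $\zeta(1)=0$, then $\zeta\equiv0$ and $\Phi(n)=\theta n$, so the integral and the series both diverge.

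Otherwise $\Phi$ and $\zeta$ both grow at least linearly, since $\Phi(n)\ge\theta n$ and, by convexity, $\zeta(n)\ge\zeta(1)n$. By (3) they differ by $O(n)$, so each is bounded by a constant multiple of the other. The integral test concludes the proof. ∎

### The lowest descendant

Fix $m\ge1$ and let $L_t=\min\Pi_m(t)$. Then $L_0=m$, and (1) shows that
$$\text{an atom }(t,\pi)\text{ moves }L\text{ from }n\text{ to }\ell_n(\pi).$$
For $N>m$ let $\tau_N=\inf\{t:L_t\ge N\}$, and let $T_m=\lim_N\tau_N$. Since $L\wedge N$ is nondecreasing and right-continuous,
$$\Pi_m(t)=\emptyset\iff t\ge T_m .\tag{4}$$

Stopped at $\tau_N$, the process $L$ is a Markov chain on $\{m,m+1,\dots,\infty\}$ with bounded rates. Let $(w_k)_{k\ge m}$ be nonnegative and summable. Dynkin's formula for the bounded function $n\mapsto\sum_{m\le k<n}w_k$ reads
$$\mathbb E\sum_{m\le k<L_{t\wedge\tau_N}}w_k=\mathbb E\int_0^{t\wedge\tau_N}b(L_u)\,du,
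\qquad b(n)=\int\sum_{n\le k<\ell_n(\pi)}w_k\ \mu(d\pi).\tag{5}$$
The two halves of the criterion come from two choices of weights.

**Proposition 6.** *Let $m\ge1$.*

*(a) We have $\mathbb E\,T_m\le\sum_{k\ge m}1/\Phi(\lceil k/2\rceil)$.*

*(b) If $\nu(\Delta_f)=0$, (S) holds and $\sum_{n\ge2}1/\Phi(n)=\infty$, then $T_m=\infty$ almost surely.*

*Proof.* (a) We may assume the sum is finite. Take $w_k=1/\Phi(\lceil k/2\rceil)$. By Lemma 4, the sum defining $b(n)$ includes the $D_n$ terms with $n\le k<n+D_n$. Since $D_n\le n$, each of these terms is at least $1/\Phi(n)$. Therefore
$$b(n)\ge\frac1{\Phi(n)}\int D_n\,d\mu=1 .$$
Now (5) gives $\mathbb E[t\wedge\tau_N]\le\sum_{k\ge m}w_k$. Let $t,N\to\infty$.

(b) If $\Phi(m)=0$, then $L$ never moves, so assume $\Phi(m)>0$. Split the Poisson measure into two independent parts: the *large* atoms, which come from $\int_{\{\bar s<\varepsilon\}}P_s\,\nu(ds)$, and the others, which come from the remainder $\mu'$ of $\mu$.

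First delete the large atoms, so that (5) holds with $\mu'$ in place of $\mu$. Take $w_k=\mathbf 1_{\{k<N\}}/\Phi(k)$. These weights are nonincreasing, so Lemma 4 gives
$$b(n)\le\frac1{\Phi(n)}\int(\ell_n-n)\,d\mu'\le\frac1{\varepsilon\,\Phi(n)}\int D_n\,d\mu'\le\frac1\varepsilon .$$
By (5),
$$\mathbb P(\tau_N\le t)\sum_{k=m}^{N-1}\frac1{\Phi(k)}\le\frac t\varepsilon .$$
Let $N\to\infty$. Without the large atoms, the chain thus stays finite at all times, almost surely, from every finite starting level.

Now restore the large atoms. By (S), a bounded time interval contains only finitely many of them. Almost surely each has infinitely many blocks, because $s\notin\Delta_f$ has either dust or infinitely many positive entries. So each large atom sends finite levels to finite levels.

Conditionally on the large atoms, $L$ evolves between them as the chain just considered. By induction over these atoms, $L$ is finite at all times. ∎

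### Conclusion

*Proof of Theorem 1.* (a) By Lemma 5 and Proposition 6(a),
$$\mathbb E\,T_1\le2\sum_{n\ge1}\frac1{\Phi(n)}<\infty .$$
For $t\ge T_1$ the block $\Pi_1(t)$ is empty. Hence $\Pi_0(t)=\mathbb Z_+$ and $Z_t=\delta_0$.

For (b) and (c), observe that by (2), up to a null set, absorption forces all the types $X_k(t)$ to equal $0$ at some integer time $t$.

(b) Here $\mu(1\in\pi_0)=\theta=0$, so $X_1(t)=U_1$ for all $t$. Absorption therefore forces $U_1=0$.

(c) By Lemma 5, Proposition 6(b) and (4), almost surely no block $\Pi_m(t)$ is ever empty. So every initial type is present at all times. Absorption therefore forces $U_m=0$ for every $m$, which has probability zero. ∎

The same conclusions hold for the càdlàg version of $Z$, since the two versions almost surely agree at all rational times.

*Proof of Theorem 2.* The standard distinguished coalescent starts from singletons and composes the atoms in the order opposite to (1). At an atom $(t,\pi)$, its $i$th block becomes the union of its blocks with indices in $\pi_i$. Reversing the Poisson measure on $[0,t]$ shows that its value at time $t$ has the law of $\Pi(t)$.

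Suppose the series converges, and fix $t>0$. By (4) and Proposition 6(a),
$$\mathbb P\big(\Pi(t)\text{ has more than }m\text{ blocks}\big)=\mathbb P(T_m>t)\le\frac{\mathbb E\,T_m}{t}\xrightarrow[m\to\infty]{}0 .$$
In the divergent case, Proposition 6(b) shows that $\Pi(t)$ almost surely has infinitely many blocks. The number of blocks of the coalescent is monotone in time, so both statements extend from rational times to all times. ∎

**Remark.** If $\nu(\Delta_f)>0$, condition (i) alone gives absorption. Indeed, $\mu(\ell_r=\infty)>0$ for some $r$. The chain started at $1$ leaves each finite level at rate at least $\theta$, so it eventually reaches a level at least $r$. The next atom with $\ell_r=\infty$ sends it to $\infty$.

## 4. The type distribution and its generator

This section does not use Section 3.

For $x\in[0,1]^p$, with $x_0=0$, define $\pi x\in[0,1]^p$ by $(\pi x)_k=x_i$ when $k\in\pi_i$. By (1), an atom $(t,\pi)$ changes the vector $X^p=(X_1,\dots,X_p)$ into $\pi X^p$. So $X^p$ is a jump process with generator
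$$Bf(x)=\int[f(\pi x)-f(x)]\,\mu(d\pi).$$
This is a bounded operator on $C([0,1]^p)$, because the integrand depends only on the restriction of $\pi$ to $\{0,\dots,p\}$ and vanishes outside a set of finite $\mu$-measure.

**Lemma 7.** *For each $t$, almost surely, the blocks of $\Pi(t)$ have frequencies and $\frac1n\sum_{k=1}^n\delta_{X_k(t)}\to Z_t$ weakly. Moreover, (2) holds.*

*Proof.* The vector $X^p(t)$ is obtained from $(U_1,\dots,U_p)$ by applying a Poisson number of i.i.d. partitions of $\{0,\dots,p\}$. Their law is invariant under permutations fixing $0$.

Each application preserves exchangeability. Indeed, $\pi x$ assigns $0$ to the block $\pi_0$ and different coordinates of $x$ to the other blocks. If $x$ is exchangeable and independent of $\pi$, the law of the result does not depend on which block receives which coordinate. Permuting the coordinates of $\pi x$ thus has the same effect in law as relabelling $\pi$.

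Hence $(X_k(t))_{k\ge1}$ is exchangeable. By de Finetti's theorem, it is conditionally i.i.d. given its limiting empirical measure. It remains to identify this measure.

Following Aldous [A], first take $\rho$ uniform. The blocks of $\Pi(t)$ are then the level sets of $k\mapsto X_k(t)$. By the law of large numbers, conditionally on the de Finetti measure, all blocks have frequencies. Likewise, the set $J$ of positive integers that are singletons has frequency $1-\sum_{i\ge0}|\Pi_i(t)|$. These statements concern $\Pi(t)$ alone, so they hold for every $\rho$.

Now let $\rho$ be arbitrary, and let $h:[0,1]\to[0,1]$ be continuous. Given $\Pi(t)$, the types on $J$ are i.i.d. with law $\rho$. The law of large numbers on $J$ and Fatou's lemma on the other blocks give
$$\liminf_{n\to\infty}\frac1n\sum_{k=1}^nh(X_k(t))\ge\int h\,dZ_t\quad\text{a.s.}$$
The same bound for $1-h$ gives convergence. A countable dense family of functions $h$ finishes the proof. ∎

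*Proof of Theorem 3.* Let $R_t(\rho,\cdot)$ be the law of $Z_t$. By (2),
$$R_tG_f(\rho)=\mathbb E f(X^p(t))=G_{e^{tB}f}(\rho).\tag{6}$$

*Semigroup and core.* As $p$ and $f$ vary, the functions $G_f$ form an algebra that contains the constants and separates probability measures. By the Stone–Weierstrass theorem it is dense in the continuous functions of $\rho$.

Since $\|G_f\|\le\|f\|$ and $B$ is bounded, (6) and density show that $(R_t)$ is a Feller semigroup, with $\mathcal LG_f=G_{Bf}$. By (6) the algebra is invariant under $(R_t)$. A dense subspace of the domain that is invariant under the semigroup is a core [EK, Proposition 1.3.3].

*Markov property.* Let $0=t_0<t_1<\cdots$ and $\mathcal H_j=\sigma(Z_{t_0},\dots,Z_{t_j})$. We claim that, given $\mathcal H_j$, the types at time $t_j$ are i.i.d. with law $Z_{t_j}$. This holds for $j=0$.

Suppose it holds for $j$. The atoms after $t_j$ are independent of the past. So, given $\mathcal H_j$, the process $X(t_j+\cdot)$ is a copy of $X$ with $\rho=Z_{t_j}$. Lemma 7, applied to this copy, proves the claim for $j+1$. It also shows that $Z_{t_{j+1}}$ has conditional law $R_{t_{j+1}-t_j}(Z_{t_j},\cdot)$, which is the Markov property.

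*Formula for the generator.* With $U=(U_1,\dots,U_p)$,
$$G_{Bf}(\rho)=\int\mathbb E[f(\pi U)-f(U)]\,\mu(d\pi).$$
For $\pi=K(i,j)$ with $0\le i<j\le p$, the vector $\pi U$ has the law of $U^{i,j}$. For $j>p$ it equals $U$.

For $\pi$ with law $P_s$, we can generate the law of $\pi U$ by giving box $i$ the type $U_i$ and each dust integer a fresh type of law $\rho$. Given the types of the boxes, the coordinates are then i.i.d. with law $\bar s\rho+\sum_{i\ge0}s_i\delta_{U_i}$. Summing the contributions gives the stated formula.

*Martingale problem.* Dynkin's formula shows that $Z$ is a solution. Let $Y$ be any solution, with filtration $(\mathcal F_t)$. Fix $r\ge0$ and $H\in\mathcal F_r$, and put $\lambda_t(f)=\mathbb E[\mathbf 1_HG_f(Y_{r+t})]$. Then $|\lambda_t(f)|\le\|f\|$ and
$$\lambda_t(f)=\lambda_0(f)+\int_0^t\lambda_u(Bf)\,du .$$
Since $B$ is bounded, iteration gives $\lambda_t(f)=\lambda_0(e^{tB}f)$. By (6), this means
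$$\mathbb E[G_f(Y_{r+t})\mid\mathcal F_r]=R_tG_f(Y_r).$$
By density, $Y$ is Markov with semigroup $(R_t)$, so it has the law of $Z$. ∎
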